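\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{On the systolic non-optimality of flat metrics\\ on Bieberbach $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{systolic ratio} of a compact Riemannian $3$-manifold is the cube of the length of its shortest non-contractible loop, divided by its volume. El Mir and Lafontaine proved that every non-orientable Bieberbach $3$-manifold carries a metric whose systolic ratio exceeds that of all flat metrics.

We give a short proof, which shrinks a flat metric inside one small ball. It uses neither the classification of flat manifolds nor singular metrics, and it applies at once to all Bieberbach $3$-manifolds other than the torus.
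\end{abstract}

\section{Introduction}

\subsection{Presentation of the result}

Let $(M^n,g)$ be a compact connected Riemannian manifold with non-trivial fundamental group. The infimum of the lengths of its non-contractible loops is the \emph{systole} $\sys(g)$, and the scale-invariant number $\sys(g)^n/\vol(g)$ is the \emph{systolic ratio}. M.~Gromov \cite{gromov} showed that on an aspherical manifold this ratio is bounded independently of $g$. One may then look for the best metrics; see \cite{katz} for an account of the subject.

On a \emph{Bieberbach manifold}, that is, a compact manifold admitting a flat metric, the flat metrics are the first candidates. The best metric on the $2$-torus is indeed flat (C.~Loewner). On the Klein bottle it is not: C.~Bavard \cite{bavard} found that it is singular, with constant positive curvature where it is smooth.

C.~El Mir and J.~Lafontaine \cite{EL1} proved that flat metrics are not optimal on any of the four non-orientable Bieberbach $3$-manifolds. They determine the best flat metric on each of them. They then beat it by a suspension of Bavard's bottle, whose systole is found by studying its geodesics, and finally smooth the result. El Mir \cite{elmir} later recovered the theorem within a larger family of suspensions. The five orientable manifolds other than the torus are treated in \cite{EL2}, again type by type. We obtain all these cases by a single argument.

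\begin{theo}
Let $M$ be a Bieberbach $3$-manifold which is not a torus, for instance a non-orientable one. There is a smooth Riemannian metric $g$ on $M$ such that
$$
\frac{\sys(h)^3}{\vol(h)}<\frac{\sys(g)^3}{\vol(g)}
$$
for every flat metric $h$ on $M$.
\end{theo}

\subsection{Summary of the proof}

Take any flat metric of systole $1$ on $M$. In Section~\ref{flat} we make two observations, both by comparing volumes. The translations of length close to $1$ span a proper subspace $V$ of $\RR^3$, essentially because $\pi>3$. And there is a point near which all loops of length close to $1$ come from translations. In Section~\ref{deform} we shrink the metric near this point, in the directions orthogonal to $V$. This keeps the systole and saves a fixed amount of volume. Applying it to a nearly optimal flat metric gives the theorem (Section~\ref{end}).

The deformation has precedents. That an optimal metric must be covered by its systolic loops is a known principle, attributed to I.~Babenko in \cite{EL1}. E.~Calabi \cite{calabi} showed that, on a surface, a single band of such loops does not suffice. Rescaling orthogonally to the span of the shortest vectors is a classical operation on lattices (cf.~\cite{ash}). The closest work is \cite{EL2}, where explicit singular metrics on the orientable manifolds are shrunk in one direction away from the screw axes, and horizontal translations are controlled by projection, as they are below. What we add is the pair of lemmas of Section~\ref{flat}. They make such a deformation available for \emph{every} flat metric, with a uniform gain, so that we never have to find the best flat metric, or even to know that there is one.

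\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the open Euclidean ball, and $\ell_g(c)$ for the $g$-length of a piecewise $C^1$ curve $c$. We set
$$
B=B(0,1/2)\qquad\hbox{and}\qquad \eps=10^{-7}.
$$

\section{Background and complements on flat manifolds}
\label{flat}

\subsection{Flat manifolds}

In this section and the next, $M$ is as in the theorem and $h$ is a flat metric on $M$ with $\sys(h)=1$. Then $(M,h)=\RR^3/\Gamma$, where $\Gamma$ is a discrete group of isometries acting freely. We use Bieberbach's theorem (see \cite{wolf}, ch.~3): \emph{the translations in $\Gamma$ form a lattice $\Lambda$ of $\RR^3$, of finite index in $\Gamma$.} As $\Lambda$ is normal in $\Gamma$, it is preserved by the linear parts of the elements of $\Gamma$. As $M$ is not a torus, $\Gamma\neq\Lambda$.

If $\gamma\in\Gamma$ is not the identity, the segment from $x$ to $\gamma(x)$ projects to a non-contractible loop. Therefore
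\begin{equation}\label{disp}
|\gamma(x)-x|\ge 1\qquad\hbox{for all $x\in\RR^3$}.
\end{equation}
In particular the balls $\gamma(B)$, $\gamma\in\Gamma$, are pairwise disjoint, and
\begin{equation}\label{ball}
\vol(h)\ge\vol(B)=\pi/6.
\end{equation}

\subsection{Translations}

\begin{lem}\label{span}
The subspace $V$ spanned by the vectors of $\Lambda$ of length less than $1+2\eps$ is not the whole of $\RR^3$.
\end{lem}

\begin{proof}
The torus $\RR^3/\Lambda$ covers $M$ with at least two sheets, so its volume is at least $\pi/3$ by (\ref{ball}). Any three independent vectors $v_1,v_2,v_3\in\Lambda$ therefore satisfy
\[
|v_1|\,|v_2|\,|v_3|\ \ge\ |\det(v_1,v_2,v_3)|\ \ge\ \vol(\RR^3/\Lambda)\ \ge\ \frac{\pi}{3}\ >\ (1+2\eps)^3.\qedhere
\]
\end{proof}

\subsection{Glide reflections and screw motions}

\begin{lem}\label{point}
There is a point $p\in\RR^3$ such that $|\gamma(p)-p|\ge 1+4\eps$ for all $\gamma\in\Gamma\setminus\Lambda$.
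\end{lem}

\begin{proof}
An element $\gamma\in\Gamma\setminus\Lambda$ has no fixed point, so it is a glide reflection or a screw motion. Let $E$ be its plane or its axis, and $a$ the vector by which it translates $E$. By Pythagoras,
$$
|\gamma(x)-x|^2=|a|^2+k\dist(x,E)^2,
$$
with $k=4$ for a glide reflection and $k=2-2\cos\theta>0$ for a screw motion of angle $\theta$. In the second case, $3-k=1+2\cos\theta$ is the trace of a linear map preserving $\Lambda$, hence an integer. So $k\ge1$ in both cases, and $|a|\ge 1$ by (\ref{disp}). Choosing a plane $P_\gamma$ that contains $E$, we get
\begin{equation}\label{plane}
|\gamma(x)-x|^2\ge 1+\dist(x,P_\gamma)^2.
\end{equation}

Let $F$ be the set of those $\gamma\in\Gamma\setminus\Lambda$ with $|\gamma(0)|\le 5/2$. The balls $\gamma(B)$, $\gamma\in F$, are disjoint and lie in $B(0,3)$, so $F$ has at most $6^3=216$ elements. The points of $B$ within $10^{-3}$ of a given plane fill a volume at most $2\cdot10^{-3}\cdot\pi/4=\pi/2000$. Since $216\,\pi/2000<\pi/6$, some $p\in B$ is at distance more than $10^{-3}$ from all the planes $P_\gamma$, $\gamma\in F$.

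For $\gamma\in F$, inequality (\ref{plane}) gives $|\gamma(p)-p|^2>1+10^{-6}>(1+4\eps)^2$. For the other $\gamma\in\Gamma\setminus\Lambda$, we have $|\gamma(p)-p|\ge|\gamma(0)|-2|p|>3/2$.
\end{proof}

\section{Deformed metrics}
\label{deform}

\subsection{Presentation of the deformation}

Take $V$ and $p$ from the two lemmas. The linear parts of the elements of $\Gamma$ preserve $\Lambda$ and the norm, hence also $V$ and $V^\perp$. So the decomposition $u=u_V+u_\perp$ of tangent vectors along $V\oplus V^\perp$ is well defined on $M$.

By (\ref{disp}), the ball $B(p,\eps)$ projects injectively onto a ball $U\subset M$. Choose a smooth function $f:M\to[1-\eps,1]$ equal to $1$ outside $U$, and to $1-\eps$ on the concentric ball of radius $\eps/2$. We define a smooth metric $g$ on $M$ by
$$
g(u,u)=|u_V|^2+f^2\,|u_\perp|^2.
$$

\subsection{Systole and volume}

\begin{prop}\label{gain}
We have $\sys(g)\ge 1$ and $\vol(g)\le\vol(h)-\delta$, where $\delta=\pi\eps^4/6$.
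\end{prop}

\begin{proof}
The volume density of $g$ with respect to $h$ is $f^{\dim V^\perp}$, which is at most $f$ by Lemma~\ref{span}. A ball of radius $\eps/2$ has volume $\pi\eps^3/6$, and the second inequality follows.

Let $c$ be a non-contractible loop. If it misses $U$, then $\ell_g(c)=\ell_h(c)\ge1$. Otherwise, start $c$ at a point of $U$, and lift it to a path from $x\in B(p,\eps)$ to $\gamma(x)$, where $\gamma\in\Gamma$ is not the identity.

\begin{itemize}
\item If $|\gamma(x)-x|\ge1+2\eps$, then
$$
\ell_g(c)\ge(1-\eps)\,\ell_h(c)\ge(1-\eps)(1+2\eps)\ge 1.
$$
\item If $|\gamma(x)-x|<1+2\eps$, then $|\gamma(p)-p|<1+4\eps$, so $\gamma$ is a translation by Lemma~\ref{point}. Its vector $v=\gamma(x)-x$ has length less than $1+2\eps$, so it lies in $V$. Integrating along the lift,
\[
\ell_g(c)\ge\int|\dot c_V|\,dt\ge\Big|\int\dot c_V\,dt\Big|=|v_V|=|v|\ge1.\qedhere
\]
\end{itemize}
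\end{proof}

\section{End of the proof}
\label{end}

Let $m$ be the infimum of the volumes of the flat metrics of systole $1$ on $M$. By (\ref{ball}) we have $m>0$, and by scaling, every flat metric on $M$ has systolic ratio at most $1/m$.

The constant $\delta$ does not depend on the flat metric. Choose one of systole $1$ and volume less than $m+\delta$. Proposition~\ref{gain} then gives a smooth metric $g$ with $\sys(g)\ge1$ and $\vol(g)<m$. Hence, for every flat metric $h$ on $M$,
$$
\frac{\sys(h)^3}{\vol(h)}\le\frac1m<\frac{\sys(g)^3}{\vol(g)}.
$$
This proves the theorem.\qed

\section{Miscellaneous remarks}

Nothing in this section is needed for the theorem.

Our gain is tiny. The explicit metrics of \cite{EL1} improve on the best flat ratios by about $3\%$ to $11\%$, and we do not recover these numerical values. On the other hand, replacing $f$ by $1-t(1-f)$, with $0<t\le1$, still keeps the systole and lowers the volume. Letting $t\to0$, we see that no flat metric on $M$ is even a \emph{local} maximum of the systolic ratio for the $C^\infty$ topology.

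A conformal deformation would not have been enough. Suppose that $\sys(h)=1$ and that $\Lambda$ contains a unit vector $v$, as it does for the best flat metrics found in \cite{EL1}. Let $g=\varphi^2h$ with $\varphi>0$. Following Loewner, average the $g$-lengths of the loops $[x,x+v]$ over $x\in\RR^3/\Lambda$. This shows that $\sys(g)$ is at most the mean value of $\varphi$, and H\"older's inequality gives $\sys(g)^3\le\vol(g)/\vol(h)$. So $h$ is optimal in its conformal class.

Since no classification is involved, the method goes one dimension further.

\begin{prop}
On a Bieberbach $4$-manifold which is not a torus, some smooth metric has a larger systolic ratio than every flat metric.
\end{prop}

\begin{proof}
It suffices to prove the two lemmas in $\RR^4$ for some universal $\eps\in(0,1/8)$. Sections~\ref{deform} and~\ref{end} then apply, with exponent $4$ and another value of $\delta$.

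Let $\gamma\in\Gamma\setminus\Lambda$ have linear part $A$, and let $x_0$ be a point that it moves least. Then $\gamma(x_0)-x_0$ is orthogonal to the image of $A-I$, so
$$
|\gamma(x)-x|^2\ge1+|(A-I)(x-x_0)|^2.
$$
The trace of $(A-I)^{T}(A-I)$ is the positive even integer $8-2\tr A$, so this operator has an eigenvalue at least $1/2$. Thus $|\gamma(x)-x|^2\ge1+\frac12\dist(x,P_\gamma)^2$ for some hyperplane $P_\gamma$. The set $F$ now has at most $6^4$ elements, and $6^4$ slabs of a small enough universal width cannot cover $B$. This gives Lemma~\ref{point}.

Suppose that $v_1,\dots,v_4\in\Lambda$ are independent and of length less than $1+2\eps$. Every vector of $\RR^4$ lies within $\frac12(\sum|v_i|^2)^{1/2}<1+2\eps$ of $\Lambda$: reduce its Gram--Schmidt coordinates by subtracting multiples of $v_4,\dots,v_1$ in turn. Apply this to $\gamma(p)-p$, for any $\gamma\in\Gamma\setminus\Lambda$. Composing $\gamma$ with a translation in $\Lambda$, we get an element of $\Gamma\setminus\Lambda$ that moves $p$ by less than $1+2\eps$. This contradiction gives Lemma~\ref{span}.
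\end{proof}

In dimension $5$, Lemma~\ref{span} fails. The group generated by $\ZZ^5$ and
$$
x\mapsto\big(-x_1,\ x_2+\tfrac12,\ x_3+\tfrac12,\ x_4+\tfrac12,\ x_5+\tfrac12\big)
$$
defines a flat manifold of systole $1$ whose unit translations span $\RR^5$. The lemma also fails for the best flat tori, about which the argument says nothing.

\end{document}
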